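# Convergent expansions of unstable (stable) manifolds and the first homoclinic tangency in time-discrete systems

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that the series for the first branch of the return map on the unstable manifold of the double-well map converges exactly up to the first fold. The same holds with dissipation, and for the orientation-preserving Hénon map, whenever homoclinic points exist. Using this series, we determine the onset of homoclinic chaos at the saddle for every Jacobian $0<b\le1$. The onset takes place on a single real-analytic curve, which joins the continuous limit to the one-dimensional limit. On one side of the curve there is no homoclinic point. On the curve there is exactly one single-humped homoclinic orbit, a generically unfolding quadratic tangency. On the other side there are exactly two, both transverse. The proof uses neither a small parameter nor a computer.

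## 1 Introduction

Homoclinic chaos begins when the stable and unstable manifolds of a saddle first meet. These manifolds have convergent parametrizations and are easily computed [2, 3], but proofs about their first intersection have been tied to special parameter ranges. For area-preserving maps, transversality has been studied far from the continuous limit [4] and, through exponentially small asymptotics, close to it [5, 6].

With dissipation the intersections can disappear. Near a Bogdanov–Takens point they exist only in an exponentially narrow zone [7, 8]. For very small Jacobian, tangencies are obtained by perturbing a one-dimensional map [9]. In between, tangencies have been verified by computer near particular parameter values [10, 11], and Anastassiou, Bountis and Bäcker [12] located the first tangency of a cubic map numerically. A global theorem is known for the *last* tangency of the Hénon family: building on Bedford and Smillie [13], Arai and Ishii [14] proved with computer assistance that the horseshoe locus is bounded by analytic curves. We know of no such theorem for the first tangency.

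Goto and Nozaki [1] described the unstable manifold by a multi-valued return map $x_{n+1}=g(x_n)$. They expanded its first branch by a renormalization method, and obtained the first homoclinic point of the area-preserving double-well map as a fixed point of that branch. Their expansion is formal, and was tested against numerical iteration.

In this paper we first find the exact domain of convergence of that expansion and the asymptotics of its coefficients (Theorem 1). We then classify the first homoclinic intersections for all Jacobians $0<b\le 1$, in the double-well map (Theorem 2) and in the Hénon map (Theorem 3).

The main step is to count complex homoclinic orbits together with real ones. The imaginary part of a complex orbit solves a real three-term recurrence, so its number of sign changes is stable under deformation. The orbits with one sign change, together with the real single-humped orbits, turn out to have total multiplicity two.

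Several tools are borrowed. Sign changes of differences of real orbits were used for twist maps by Angenent [15]. The count is evaluated in the anti-integrable limit of Aubry and Abramovici [16]. Different Jacobians are compared by total positivity [17].

## 2 Double well map

The map of [1] is $x_{n+1}-2x_n+x_{n-1}=\delta^2(x_n-2x_n^3)$. Multiplying $x_n$ by $\sqrt2\,\delta$ and allowing dissipation, we obtain the case $p=3$ of

$$x_{n+1}+bx_{n-1}=F(x_n),\qquad F(x)=\mu x-x^p,\qquad b>0,\quad \mu>1+b. \tag{1}$$

The original map has $b=1$ and $\mu=2+\delta^2$. In this section $p\ge3$ is any integer. The exclusion of $p=2$ matters only in Lemma 5.

The plane map $T(x,y)=(y,F(y)-bx)$ has Jacobian $b$. The origin is a saddle with multipliers $K>1>L>0$, where $K+L=\mu$ and $KL=b$. The positive constant solution of (1) is $q=(\mu-1-b)^{1/(p-1)}$.

A *homoclinic orbit* is a nonzero solution tending to $0$ as $n\to\pm\infty$, taken up to shifts of $n$. It is real unless we call it complex. It decays like $K^n$ at $-\infty$ and like $L^n$ at $+\infty$.

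We use three elementary facts.

* **Reversal.** The substitution $x_n\mapsto b^{-1/(p-1)}x_{-n}$ turns (1) into the same equation with parameters $(\mu/b,1/b)$.
* **Bounds.** Let $z$ be a bounded complex solution with $M=\sup|z_n|>0$. Use $|\mu-z_n^{p-1}||z_n|\le(1+b)M$ at sites where $|z_n|$ approaches $M$. This gives
$$q\le M\le(\mu+1+b)^{1/(p-1)},\qquad\text{and } z_n^{p-1}\le0 \text{ cannot hold for all } n. \tag{2}$$
* **Green's function.** For bounded sequences, (1) is equivalent to
$$x=G_L*x^p,\qquad (K-L)\,G_L(n)=\begin{cases}K^n,& n\le0,\\ L^n,& n>0.\end{cases} \tag{3}$$

For even $p$, (3) shows that homoclinic orbits are positive. For odd $p$, we may change the sign of an orbit so that it is positive near $-\infty$.

Define the parameter region

$$\mathcal N=\{F'(q)<2\sqrt b\}=\{(p-1)(\mu-1-b)>(1-\sqrt b)^2\}. \tag{4}$$

It is open, connected and invariant under reversal, and it contains all parameters with $b=1$.

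**Lemma 1.** *Outside $\mathcal N$, if $b<1$, every solution that is bounded and nonnegative near $-\infty$ is nondecreasing. Hence homoclinic orbits exist only in $\mathcal N$.*

*Proof.* Since $2\sqrt b\le F'(q)<1+b$, the roots $\rho,\rho'$ of $t^2-F'(q)t+b$ lie in $(0,1)$. Suppose $x_n\ge0$ for $n\le n_0$, and put $y=q-x$. Concavity of $F$ gives
$$y_{n+1}-\rho y_n\ge\rho'(y_n-\rho y_{n-1})\qquad(n\le n_0).$$
Iterating backwards and using boundedness, we get first $y_{n+1}\ge\rho y_n$ and then $y_n\ge0$, for $n\le n_0$.

The differences $d_n=x_{n+1}-x_n$ therefore satisfy $d_n-bd_{n-1}=x_n(q^{p-1}-x_n^{p-1})\ge0$, so $d_n\ge0$ for $n\le n_0$. In particular $x_{n_0+1}\ge0$, and we continue by induction. For $b>1$, the last assertion follows by reversal. ∎

**The first branch.** From now on the parameters lie in $\mathcal N$ unless stated otherwise. The local unstable manifold is an analytic graph $x_{n-1}=h(x_n)$, with $h(x)=\sum_{k\ge1}h_kx^k$ and $h_1=1/K$. Its invariance reads

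$$\mu h=x+h^p+b\,h\circ h. \tag{5}$$

Writing $[\,\cdot\,]_k$ for the coefficient of $x^k$, we get

$$(K-bK^{-k})\,h_k=[h^p]_k+b\sum_{1<j<k}h_j[h^j]_k\qquad(k\ge2). \tag{6}$$

The first branch of the return map is the inverse of $h$:

$$g(x)=F(x)-bh(x)=Kx-x^p-b\sum_{k\ge p}h_kx^k. \tag{7}$$

For $p=3$ and $b=1$ this is the series $g_1$ of [1], rescaled.

**Theorem 1.**

(a) *We have $h_k>0$ for $k\equiv1\pmod{p-1}$, and $h_k=0$ otherwise. The series $g$ and $h$ have the same finite radius of convergence $R$, and converge absolutely on $|x|\le R$.*

(b) *On $[0,R]$ the function $g$ is strictly concave, with maximum $R$ attained at $c=h(R)<R$. Its graph $\Gamma$ is the initial arc of the unstable manifold up to the first vertical tangent.*

(c) *As $k\to\infty$ with $k\equiv1\pmod{p-1}$,*
$$h_k\sim(p-1)\sqrt{\frac{R}{2\pi|g''(c)|}}\;R^{-k}k^{-3/2}.$$

(d) *The function $g$ has a unique fixed point $x^*\in(0,R)$. For $N\ge p$, the positive fixed points of its truncations at degree $N$ decrease to $x^*$, with error $O((r/R)^N)$ for every $r\in(x^*,R)$.*

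*Proof.* (a) The signs follow from (6) by induction, since $K>bK^{-k}$ and $[h^p]_k\ge h_1^{p-1}h_{k-p+1}$. All coefficients being nonnegative, (5) holds for every $x\ge0$, with values in $[0,\infty]$. For $0<x<R$ it gives $x/K\le h(x)<\mu^{1/(p-1)}$. Hence $R$ and $c=h(R)$ are finite.

(b) By (5), $h(c)<\infty$, so $c\le R$, and $g(h(x))=x$ on $[0,R]$. Suppose $c=R$. Then $R=q$. Differentiating (5) gives
$$F'(h(x))=1/h'(x)+bh'(h(x)).$$
As $x\uparrow R$, both $h'(x)$ and $h'(h(x))$ increase to one limit $s$, which must be finite. Thus $F'(q)=1/s+bs\ge2\sqrt b$, contrary to (4). So $c<R$.

If $g'(c)\ne0$, the local inverse of $g$ would continue $h$ analytically through $R$, contradicting Pringsheim's theorem. Hence $g'(c)=0$. Strict concavity is clear from (7).

By convexity $h(x)<x$ on $(0,R]$, and $T(h(x),x)=(x,g(x))$. So $\Gamma$ lies in the unstable manifold. The horizontal tangent at $(c,R)$ is mapped to a vertical tangent at the endpoint of $\Gamma$.

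(c) Let $|x|=R$ and $x^{p-1}\ne R^{p-1}$. Since $h_1,h_p>0$, we have $|h(x)|<c$. By (7), $|g'(h(x))|\ge g'(|h(x)|)>0$, so $h$ is analytic at $x$. At $R$ there is a square-root singularity,
$$h(x)=c-\sqrt{2(R-x)/|g''(c)|}+O(R-x),$$
and the other $p-2$ singularities on the circle are its rotations. Singularity analysis [18, Theorem VI.5] gives the formula.

(d) The quotient $g(x)/x$ decreases strictly from $K$ to a value below $1$. The truncations decrease to $g$, so their fixed points $x^{(N)}$ decrease to $x^*$. Subtracting the two fixed-point equations gives
$$(x^{(N)})^{p-1}-(x^*)^{p-1}\le b\sum_{k>N}h_kr^{k-1}$$
as soon as $x^{(N)}\le r$. ∎

By reversal, the stable manifold has an initial arc $\Gamma_s=\{(g_s(y),y):0\le y\le R_s\}$. Here $g_s$ is strictly concave with maximum $R_s$, and $g_s'(0)=1/L$. The inverse $h_s$ of its increasing part satisfies $h_s+bg_s=F$, and $0<h_s(y)<y$ on $(0,R_s]$.

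**First homoclinic orbits.** We call a homoclinic orbit *first* if it is positive and single-humped, that is, for some $m$,
$$\cdots<x_{m-1}<x_m\ge x_{m+1}>x_{m+2}>\cdots.$$
Every nonzero point of $\Gamma\cap\Gamma_s$ lies on such an orbit. For $b=1$ we have $g_s=g$, and $(x^*,x^*)$ is the first homoclinic point of [1]. The next lemma justifies the name.

**Lemma 2.** *If there is no first homoclinic orbit, there is no homoclinic orbit at all.*

*Proof.* By reversal we may assume $R\le R_s$. The function $g_s(g(x))-x$ is positive for small $x>0$, and it cannot vanish because $\Gamma\cap\Gamma_s=\{0\}$. So it is positive whenever $0<x\le R$ and $g(x)>0$. Let
$$D=\{(x,y):0<x\le R,\ h_s(x)<y\le g(x)\}.$$
For $(x,y)\in D$ we have $0<y\le R$ and $x\ge h(y)$. Concavity of $g_s$, with $g_s(h_s(x))=x$ and $g_s(g(x))>x$, gives $x<g_s(y)$. Therefore
$$h_s(y)<F(y)-bx\le g(y),$$
which means $T(D)\subset D$.

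The set $D$ contains the start of the positive unstable branch, hence all of that branch. It misses the local stable manifold $y=h_s(x)$. ∎

**Sign changes.** Let $\nu(y)$ be the number of sign changes of a real sequence, zeros being ignored. Consider recurrences

$$y_{n+1}+by_{n-1}=V_ny_n \tag{8}$$

with $V$ real and bounded. Write $F[u,v]$ for the polynomial $(F(u)-F(v))/(u-v)$. Solutions of (1) give four instances of (8):

* a real solution $x$ itself, with $V_n=F[x_n,0]$;
* its differences $d_n=x_{n+1}-x_n$, with $V_n=F[x_n,x_{n+1}]$;
* its linearization, with $V_n=F'(x_n)$;
* the imaginary part of a complex solution $z$, with $V_n=F[z_n,\bar z_n]$.

**Lemma 3.** *Let $y$ be a nonzero real solution of (8).*

(i) *If $y_n=0$, then $y_{n-1}y_{n+1}<0$.*

(ii) *If $y$ is bounded and $V_n\ge1+b+\varepsilon$ for $n\ge n_0$, then $0<y_n/y_{n-1}\le b/(b+\varepsilon)$ for $n\ge n_0$. An analogous statement holds on left half-lines.*

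(iii) *Let $b_j\to b$ and $V^j\to V$ uniformly, where $V_n\to\mu>1+b$ as $|n|\to\infty$. Let $y^j$ be corresponding solutions with $\sup|y^j|=1$. Then a subsequence converges uniformly to a decaying solution $y$, and along it $\nu(y^j)=\nu(y)$ eventually.*

(iv) *Where $y>0$, its ratios are bounded above and below in terms of $b$ and $\sup V$. If $y>0$ on $\mathbb Z$, then $V\le2\sqrt b-\varepsilon$ cannot hold on arbitrarily long intervals.*

*Proof.* Part (i) is immediate.

In (ii), if $y_n>0$ and $y_n\ge y_{n-1}$ for some $n\ge n_0$, then $y$ grows exponentially. The same applies to $-y$. So $y_{n-1}/y_n>1$ throughout, and (8) gives $by_{n-1}/y_n\ge b+\varepsilon$.

In (iii), part (ii) makes the tails uniformly small and free of sign changes. Part (i) makes the count stable in the remaining finite window.

In (iv), the ratios $\rho_n=y_{n+1}/y_n$ satisfy $\rho_n+b/\rho_{n-1}=V_n$. This gives the bounds, and also $\rho_n\le\rho_{n-1}-(2\sqrt b-V_n)$. ∎

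By (i), a positive homoclinic orbit is first exactly when $\nu(d)=1$.

For a real solution $x$, put $(Hy)_n=F'(x_n)y_n-y_{n+1}-by_{n-1}$ and $w_n=b^{-n}$. If $H\xi=0$, then

$$W_n-W_{n-1}=w_n\xi_n(Hy)_n,\qquad W_n=w_n(\xi_{n+1}y_n-\xi_ny_{n+1}). \tag{9}$$

A homoclinic orbit is a tangency exactly when $H\xi=0$ has a nonzero decaying solution. In that case (9) gives

$$\sum_n w_n\xi_n(Hy)_n=0 \tag{10}$$

for every $y$ that is $O(|n|K^n)$ at $-\infty$ and $O(nL^n)$ at $+\infty$. Since $Hx=-(p-1)x^p$, we have in particular $\sum w_n\xi_nx_n^p=0$.

**Lemma 4.** *Along a first orbit, the ratios $r_n=x_{n+1}/x_n$ decrease strictly from $K$ to $L$. A positive homoclinic orbit of tangency is first if and only if $\nu(\xi)=1$.*

*Proof.* Let $x$ be a first orbit. Suppose $(x_{n-1},x_n)\in\Gamma$ and $x_{n-1}<x_n\le x_{n+1}$. If $x_{n-1}\ge c$, then $x_{n-1}\ge h(x_n)$, and
$$x_{n+1}\le g(x_n)<g(x_{n-1})=x_n,$$
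a contradiction. So $x_{n-1}<c$ and $(x_n,x_{n+1})\in\Gamma$.

By induction from $-\infty$, we get $r_n=g(x_n)/x_n$ and $g'(x_{n-1})>0$ for all $n\le m-1$. The reversed statements hold for $n\ge m+1$. Concavity and $r_{m-1}>1\ge r_m$ prove the first assertion. At a tangency, $\xi$ therefore has one strict sign on $n\le m-1$ and one on $n\ge m+1$.

Suppose both signs are positive. By reversal we may assume $x_{m-1}\le x_{m+1}$, that is, $r_{m-1}\ge1/r_m$. We have
$$(Hd)_n=x_n^p\,\psi(r_n),\qquad \psi(r)=r^p-1-p(r-1).$$
The function $\psi$ decreases on $(0,1]$ and increases on $[1,\infty)$. Moreover $\psi(t)\ge\psi(1/t)$ for $t\ge1$, since the difference has derivative $p(t^{p-1}-1)(1-t^{-p-1})$. Hence $\psi(r_n)\ge\psi(r_m)$ for all $n$, strictly for $n>m$. It follows that
$$\sum_n w_n\xi_nx_n^p\,\bigl(\psi(r_n)-\psi(r_m)\bigr)>0,$$
contrary to (10). So the two signs are opposite, and $\nu(\xi)=1$.

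Conversely, let $\xi_n>0$ for $n\le0$, $\xi_1\le0$, and $\xi_n<0$ for $n\ge2$. For $n\le0$ the tangent vector $(\xi_{n-1},\xi_n)$ has positive slope. Inductively, $(x_{n-1},x_n)$ stays on the increasing part of $\Gamma$, so $(x_0,x_1)\in\Gamma$. Likewise $(x_0,x_1)\in\Gamma_s$, and the orbit is first. ∎

**Complex orbits.** Let $\Sigma=\{z\ne0:|\arg z|<\pi/(p-1)\}$. For the double-well map this is the right half-plane.

**Lemma 5.**

(a) *The part of $\Sigma$ in the upper half-plane is $0<\arg z<\pi/(p-1)$. The only roots of $y=y^p$ in $\overline\Sigma$ are $0$ and $1$. Bounded real solutions with values in $\overline\Sigma$ are nonnegative.*

(b) *Let complex homoclinic orbits $z^j$, for convergent parameters, converge uniformly to a complex homoclinic orbit $z$. If all $z^j$ take values in $\Sigma$, so does $z$. If $z$ does, so does $z^j$ for large $j$.*

*Proof.* Part (a) is clear. For (b), put $\omega=e^{i\pi/(p-1)}$. The sector is defined by $\operatorname{Im}(\omega z)>0$ and $\operatorname{Im}(\omega\bar z)>0$.

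The sequences $\omega z$ and $\omega\bar z$ solve the real equation $u_{n+1}+bu_{n-1}=\mu u_n+u_n^p$. So their imaginary parts solve recurrences (8) with $V_n\to\mu$, and Lemma 3(iii) proves the last statement.

In the limit of orbits in $\Sigma$, each of these imaginary parts is positive or identically zero, by Lemma 3(i). The second possibility would give $z_n^{p-1}\le0$ for all $n$, which (2) excludes. ∎

For $\lambda=(\mu,b)\in\mathcal N$, let $Z(\lambda)$ consist of

* the first homoclinic orbits, and
* the non-real homoclinic orbits $z$ with values in $\Sigma$ and $\nu(\operatorname{Im}z)=1$.

**Lemma 6.** *Let $\lambda_j\to\lambda$ in $\mathcal N$.*

(a) *If $z^j\in Z(\lambda_j)$, then after shifts a subsequence converges uniformly to an element of $Z(\lambda)$.*

(b) *If complex homoclinic orbits $z^j$ for $\lambda_j$ converge uniformly to $z\in Z(\lambda)$, then $z^j\in Z(\lambda_j)$ for large $j$.*

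*Proof.* Passing to subsequences, we may assume that the $z^j$ are all real or all non-real. Let $y^j$ be the difference sequence of $z^j$ in the first case, and $\operatorname{Im}z^j$ in the second.

(a) After a shift, and conjugation if necessary, $y^j_n>0$ for $n<0$ and $y^j_n<0$ for $n>0$. The $z^j$ are uniformly bounded by (2). We show that their tails are uniformly small. By reversal it suffices to treat the left tails.

Let $U$ be the set of subsequential pointwise limits of translates $(z^j_{n+n_j})_n$ with $n_j\to-\infty$. It is invariant under shifts and closed under pointwise limits. We must show that $U=\{0\}$.

For $u\in U$, Lemma 3(iv) shows that the normalized translates of $y^j$ subconverge to a positive solution $\xi$ of (8) on $\mathbb Z$. Its coefficient is $V_n=F[u_n,u_{n+1}]$ in the real case and $V_n=F[u_n,\bar u_n]$ in the non-real case.

*Case 1: the $z^j$ are real.* Then $u$ is nonnegative and nondecreasing. If $u\ne0$, it tends to $q$ at $+\infty$. Thus $V_n\to F'(q)<2\sqrt b$, contrary to Lemma 3(iv).

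*Case 2: the $z^j$ are non-real and $u$ is real.* Then $u\ge0$ by Lemma 5(a), and $H\xi=0$ along $u$. By concavity, $v=u-q$ satisfies $Hv\le0$, so $W_n$ in (9), formed with $y=v$, is nonincreasing.

If $v>0$ on a finite interval $[i,k]$ and $v\le0$ at $i-1$ and $k+1$, then $W_{i-1}<0<W_k$, which is impossible. So either $u>q$ on a half-line, or $u\le q$ everywhere.

In the latter case, $u\ne0$ implies $\sup u=q$ by (2). A solution bounded above by $q$ that attains $q$ is constant. Taking limits of translates, we see that $u$ is arbitrarily close to $q$ on arbitrarily long intervals.

Both alternatives contradict Lemma 3(iv), because $F'$ is decreasing on $[0,\infty)$ and $F'(q)<2\sqrt b$. Hence $u=0$.

*Case 3: the $z^j$ and $u$ are non-real.* For any complex solution $z$, the quantity $J_n=\operatorname{Im}(\bar z_nz_{n+1})$ satisfies

$$w_nJ_n-w_{n-1}J_{n-1}=-w_n|z_n|^2\operatorname{Im}z_n^{p-1}. \tag{11}$$

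For a homoclinic orbit, $w_nJ_n\to0$ at both ends. Summing (11) from $-\infty$ shows that $\arg z^j_n$ decreases in $n$ for $n<0$.

By Lemma 3(i), $\operatorname{Im}u>0$. So $\arg u_n\in(0,\pi/(p-1)]$ is monotone and has limits at $\pm\infty$. Any limit $u'\in U$ of translates of $u$ towards either end lies on one ray, and (11) gives $\operatorname{Im}(u_n')^{p-1}=0$. Thus either $u'$ is real, or $(u'_n)^{p-1}\le0$ for all $n$. By Case 2 or by (2), $u'=0$.

Hence $u$ is homoclinic. Summing (11) over $\mathbb Z$ now gives $\operatorname{Im}u_n^{p-1}=0$, and so $u_n^{p-1}<0$, for all $n$. This contradicts (2).

We have proved that a subsequence converges uniformly to a decaying solution $z$, which is nonzero by (2). It remains to see that $z\in Z(\lambda)$.

* If the $z^j$ are real, Lemma 3(i) and (iii) show that $z$ is first.
* If the $z^j$ are non-real, then $z$ has values in $\Sigma$ by Lemma 5. If $z$ is also non-real, Lemma 3(iii) gives $\nu(\operatorname{Im}z)=1$.
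* If the $z^j$ are non-real and $z$ is real, then $z>0$. The normalized $\operatorname{Im}z^j$ subconverge to a decaying solution of $H\xi=0$ with $\nu(\xi)=1$, so $z$ is first by Lemma 4.

(b) Real $z^j$ are eventually first, by Lemma 3(iii) applied to $z^j$ and to its differences. Non-real $z^j$ eventually lie in $\Sigma$, by Lemma 5. Their normalized imaginary parts subconverge either to a multiple of $\operatorname{Im}z$ or, if $z$ is real, to a decaying solution of $H\xi=0$. In both cases the limit has one sign change, by definition or by Lemma 4. Lemma 3(iii) completes the proof. ∎

**The count.** We use the standard parametrization of the unstable manifold [2, 3]. There is an entire function $\varphi(t)=t+O(t^2)$, depending analytically on $\lambda$, such that the solutions decaying at $-\infty$ are exactly $z_n=\varphi(tK^n)$.

Given a complex homoclinic orbit with parameter $t_0$, fix a large $n_0$ and put
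$$\Delta(t,\lambda)=\varphi(tK^{n_0+1})-h_s\bigl(\varphi(tK^{n_0})\bigr).$$
The zeros of $\Delta$ near $t_0$ give exactly the uniformly nearby homoclinic orbits. The *multiplicity* of the orbit is the order of the zero at $t_0$. Multiplicity one means transversality, and multiplicity two means a quadratic tangency.

**Proposition 7.** *For every $\lambda\in\mathcal N$, the set $Z(\lambda)$ has total multiplicity two. It consists of two transverse first orbits, or one first orbit of quadratic tangency, or two conjugate non-real orbits.*

*Proof.* Let $E\subset\mathbb C\setminus\{0\}$ be the set of values of $t$ representing $Z(\lambda)$. By Lemma 6, $E$ is compact modulo $t\mapsto Kt$, and near each of its points it is the zero set of some $\Delta$.

If some $\Delta$ vanished identically, the identity theorem would give $E=\mathbb C\setminus\{0\}$. Then $\varphi$ would be bounded by (2), contrary to Liouville's theorem. So $Z(\lambda)$ is finite. By Lemma 6 and Rouché's theorem, its total multiplicity is locally constant, hence constant on $\mathcal N$.

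To evaluate it, take $b=1$, $\varepsilon=1/\mu$ small, and $z=\mu^{1/(p-1)}y$. Then
$$y_n-y_n^p=\varepsilon(y_{n+1}+y_{n-1}).$$
By (2) and Lemma 5(a), each $y_n$ of an element of $Z$ lies within $O(\varepsilon)$ of $0$ or $1$.

These roots are simple. By the contraction principle, for small $\varepsilon$ each sequence of symbols $0,1$ has exactly one nearby complex solution, uniformly in the sequence. That solution is real by uniqueness. Its linearization is diagonally dominant, so it is not a tangency.

In a first orbit, the symbols $1$ must form a single finite block. If the block has length at least three, then
$$y_n=1-\frac{\varepsilon}{p-1}+O(\varepsilon^2)\ \text{ at its ends},\qquad y_n=1-\frac{2\varepsilon}{p-1}+O(\varepsilon^2)\ \text{ inside},$$
so the orbit is not single-humped. Blocks of length one and two give first orbits, by Lemma 3(ii). The total multiplicity is therefore two.

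Finally, $Z(\lambda)$ is invariant under conjugation. A decaying non-real orbit is never a shift of its conjugate, so non-real elements come in pairs. ∎

**Dependence on the Jacobian.** We now use $(K,b)$ as parameters, so that $\mu=K+b/K$ and $L=b/K$.

**Lemma 8.** *At a first orbit of tangency, $\partial_b\Delta\ne0$, the derivative being taken at fixed $K$ and $t$.*

*Proof.* The sequence $y_n=\partial_b\varphi(t_0K^n)$ is $O(K^n)$ at $-\infty$, and solves
$$(Hy)_n=f_n:=x_{n-1}-x_n/K.$$
If $\partial_b\Delta=0$, then for $n\ge n_0$ it is also the derivative of a family of orbits on the local stable manifold. In that case $y_n=O(nL^n)$, and (10) gives $\sum w_n\xi_nf_n=0$.

Equation (1) says that $f_{n+1}=Lf_n+x_n^p/K$. Hence
$$\sigma_n:=\frac{f_n}{x_n^p}=\frac1K\sum_{k\ge1}L^{k-1}\Bigl(\frac{x_{n-k}}{x_n}\Bigr)^p,$$
which is strictly increasing in $n$ by Lemma 4. By the same lemma we may assume $\xi_n>0$ for $n<0$ and $\xi_n<0$ for $n>0$. Then $\sum w_n\xi_nx_n^p(\sigma_n-\sigma_0)<0$. But this sum vanishes, since $\sum w_n\xi_nx_n^p=0$. ∎

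Put
$$K_*=\frac{p^{p/(p-1)}}{p-1}.$$
For $K\ge K_*$, the limiting map $x\mapsto Kx-x^p$ has maximum at least $K^{1/(p-1)}$, its positive zero. So it has an orbit that increases from $0$ to $K^{1/(p-1)}$ and then vanishes. This orbit solves (3) with $L=0$, and we count it as a first orbit for $L=0$.

**Lemma 9.** *Fix $K$ and $0\le L_1<L<L_2<1$. If first orbits exist for $L_1$ and $L_2$, then one exists for $L$.*

*Proof.* Consider summable nonnegative sequences, supported on $\mathbb Z$ or on a left half-line, whose ratios $u_{n+1}/u_n$ are nonincreasing. Ratios are taken to be $0$ from the end of the support on. Write $u\preceq v$ if every ratio of $u$ is at most the corresponding ratio of $v$.

Convolution preserves this class, and is monotone for $\preceq$ in each factor. This is the composition formula for Pólya frequency sequences of order two [17]. The kernels $G_L$ belong to the class and increase with $L$ for $\preceq$. So $\Phi_L(u)=G_L*u^p$ is monotone in both $u$ and $L$.

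Let $u^0$ and $v$ be first orbits for $L_1$ and $L_2$. Both belong to the class. For each of them, $K-r_n$ is positive and comparable to $K^{(p-1)n}$ as $n\to-\infty$. The ratios of $u^0$ tend to $L_1$ at $+\infty$, while those of $v$ always exceed $L_2$. Shifting $v$ far to the right, we may therefore assume $u^0\preceq v$.

The iterates $u^{i+1}=\Phi_L(u^i)$ then satisfy
$$u^0\preceq u^1\preceq u^2\preceq\cdots\preceq v,$$
so their ratios converge. Normalized to equal $1$ at $n=0$, the $u^i$ with $i\ge1$ are dominated by a multiple of $u^1$ for $n\le0$, and by a multiple of $v$ for $n\ge0$.

They converge to a positive decaying sequence $u$ with nonincreasing ratios. By dominated convergence, $\Phi_L(u)$ is a positive multiple of $u$. Since $p>1$, a positive multiple of $u$ solves (3), and it is a first orbit. ∎

We can now describe all parameters with $b\le1$. Those with $b>1$ follow by reversal.

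**Theorem 2.** *There is a continuous function $b_c:(1,\infty)\to[0,1)$ with the following properties, for (1) with $\mu=K+b/K$.*

1. *If $b_c(K)<b\le1$, there are exactly two first homoclinic orbits, and both are transverse.*
2. *If $b=b_c(K)>0$, there is exactly one. It is a quadratic tangency, and it unfolds with nonzero speed in $b$.*
3. *If $0<b<b_c(K)$, the origin has no homoclinic orbit.*

*The function $b_c$ is positive and real analytic on $(1,K_*)$, vanishes for $K\ge K_*$, and tends to $1$ as $K\to1$. For the double-well map, $K_*=3\sqrt3/2$.*

*Proof.* For $b=1$, the point $(x^*,x^*)$ lies on a first orbit. Its multiplicity is the order of the zero of $g(g(x))-x$ at $x^*$. By concavity $g'(x^*)<1$, so a tangency requires $g'(x^*)=-1$. But then $(g\circ g)''(x^*)=0$ and the multiplicity is at least three, contrary to Proposition 7. So this orbit is transverse, and there is exactly one other first orbit, also transverse.

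Fix $K$. The set of $b\in(0,1]$ admitting a first orbit is an interval, by Lemma 9, and it contains all $b\le1$ close to $1$. Let $b_c<1$ be its infimum. Statement 3 follows from Lemmas 1 and 2.

At a tangency of a first orbit, $\Delta_{tt}\ne0$ by Proposition 7 and $\Delta_b\ne0$ by Lemma 8. On one side of that value of $b$, the double zero splits into a non-real pair, which exhausts $Z$. So there is no such tangency in the interior of the interval. This proves statement 1.

Suppose $b_c>0$. We check that $(K,b_c)\in\mathcal N$. Take first orbits for $b\downarrow b_c$, shifted so that $x_0\ge q/2>x_1$, which is possible by (2). A pointwise limit is a bounded nonnegative solution with $x_0\ge q/2\ge x_1\ge x_2$. Outside $\mathcal N$, Lemma 1 would force $x_0=x_1=x_2=q/2$, which violates (1).

Lemma 6(a) now gives a first orbit at $b_c$. It is not transverse, since it would otherwise persist for smaller $b$. Proposition 7 and Lemma 8 prove statement 2.

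The system $\Delta=\Delta_t=0$ has Jacobian $-\Delta_b\Delta_{tt}\ne0$ in $(t,b)$. So the tangency continues along an analytic curve $b=\beta(K)$. By statements 1 and 3, $\beta=b_c$.

For $K\ge K_*$, Lemma 9 with $L_1=0$ and $L_2=1/K$ gives $b_c=0$. Transverse orbits at $K_*$ persist for nearby $K$, so $b_c$ is continuous at $K_*$.

Next, along any first orbit we have
$$x_n^{p-1}<\Bigl(\max_{x\ge0}F\Bigr)^{p-1}=\mu^p/K_*^{p-1},\qquad r_n+b/r_{n-1}=\mu-x_n^{p-1}.$$
Since $L<\sqrt b<K$, there is an $n$ with $r_n<\sqrt b\le r_{n-1}$. Hence
$$\mu-\mu^p/K_*^{p-1}<2\sqrt b.$$
For $K<K_*$ this fails when $b$ is small, so $b_c>0$.

Finally, $\mu-1-b=(K-1)(1-L)$, so (4) gives $(1-\sqrt{b_c})^2<(p-1)(K-1)$ for $K<K_*$. Thus $b_c\to1$ as $K\to1$. ∎

## 3 Hénon map

We turn to the orientation-preserving Hénon map

$$X_{n+1}=a-X_n^2-bX_{n-1},\qquad 0<b\le1,\quad a>-(1+b)^2/4. \tag{12}$$

Its smaller fixed point is the saddle $X=-\mu/2$, where
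$$\mu=1+b+\sqrt{(1+b)^2+4a}.$$
The translation $x_n=X_n+\mu/2$ turns (12) into (1) with $p=2$.

Only Lemma 5 needs a change, and we take $\Sigma=\mathbb C$. Part (b) of that lemma is then trivial. In part (a), the upper half of $\Sigma$ is $0<\arg z<\pi$, and the roots of $y=y^2$ are $0$ and $1$. Every bounded real solution is nonnegative by (3).

All other arguments of Section 2 apply as written, with $K_*=4$. We obtain the following.

**Theorem 3.** *Theorems 1 and 2 hold for $p=2$. In particular, consider the real-analytic curve*
$$b=b_c(K),\qquad a=\tfrac14\,\mu\,(\mu-2-2b),\qquad \mu=K+b/K,\qquad 1<K<4,$$
*which joins $(a,b)=(-1,1)$ to $(2,0)$. It separates the maps (12) for which the saddle has no homoclinic point from those for which it has exactly two first homoclinic orbits, both transverse. At every point of the curve there is exactly one first orbit, a quadratic tangency that unfolds generically.*

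The two ends of the curve are the Bogdanov–Takens point and the Chebyshev map $X\mapsto2-X^2$. Since $b_c$ is analytic, with limits $1$ and $0$ at the ends, the curve meets each line $b=\text{const}\in(0,1)$ in a nonempty finite set.

## 4 Conclusion

The renormalization series for the first branch converges, and its radius of convergence is the position of the first fold of the unstable manifold. All its nonzero nonlinear coefficients are negative. For the area-preserving map, its truncations therefore give decreasing upper bounds that converge geometrically to the first homoclinic point.

With dissipation, the first homoclinic orbits of the double-well map, of its analogues of higher degree and of the Hénon map are completely classified. There are never more than two, and their tangencies are always quadratic. A single analytic curve marks the onset of homoclinic chaos at the saddle.

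Two questions are not settled here. We have proved uniqueness of the threshold in $b$ at fixed multiplier $K$, but not that $b_c$ is monotone, which would give uniqueness in $K$ at fixed $b$. Also, the sign arguments require a positive Jacobian, so they do not cover the orientation-reversing Hénon attractor treated numerically in [1].
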